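\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\kk}{\mathbf k}
\newcommand{\bA}{\mathbf A}
\newcommand{\cz}{\mathcal Z}
\newcommand{\ce}{\mathcal E}
\newcommand{\cx}{\mathcal X}
\newcommand{\cw}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\Ql}{\bar{\mathbf Q}_l}
\newcommand{\pD}{{}^p\mathcal D}
\newcommand{\pH}{{}^pH}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\no}[1]{\par\medskip\noindent\textbf{#1.} }
\newcommand{\stmt}[2]{\par\medskip\noindent\textbf{#1.} {\itshape #2}\par\smallskip}

\title{Strata of a disconnected reductive group and their intersection cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This paper gives a short proof of the geometric theorem on which Lusztig builds the theory of character sheaves on a reductive group $G$, connected or not. The theorem is in \cite{L2} for connected $G$ and in \cite{L3} in general. It holds in every characteristic and has two parts.

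(A) \emph{The strata of $G$ are finite in number (3.6) and are indexed by the conjugacy classes of certain pairs $(L,S)$ (3.3). They are smooth, irreducible and locally closed (3.4). Along each of them the connected centralizer is constant up to $G^0$-conjugacy (1.4). Their closures are unions of strata (3.5).}

(B) \emph{An equivariant local system on $S$ gives a local system on the stratum $Y$ indexed by $(L,S)$. Its intersection cohomology complex on $\bar Y$ is the direct image of an intersection cohomology complex under a proper map $G^0\times^P\bar SU\to\bar Y$, where $P=LU$ is a parabolic subgroup (3.7, 4.7).}

Part (A) is \cite[3.4, 3.7, 3.11--3.17]{L3} and part (B) is \cite[5.5, 5.7]{L3}. We prove both in full and assume no statement from that paper.

Lusztig deduces (B) from bounds on the dimensions of varieties of triples $(g,P_1,P_2)$. He proves these by a simultaneous induction on four inequalities, analysing each relative position of $P_1,P_2$ \cite[\S4]{L3}. For connected groups, Bezrukavnikov and Yom Din \cite{BY} obtain the first of these inequalities more quickly, starting from the dimension formula for Springer fibres. For disconnected groups we know of no proof other than Lusztig's; the later study of the strata in \cite{C} starts from his results.

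Our proof of (B) needs no such bound. The set $S$ is swept out by the translates of one conjugacy class by a torus, and we keep the point of the torus as a parameter. Away from finitely many smooth hypersurfaces in the torus, the map in question is finite and the assertion is immediate. The complex on the source is constant in the direction of the parameter, and this lets us cross the hypersurfaces one at a time (\S4). The one tool we add to those of \cite{L3} is Artin's vanishing theorem, for the complement of a hypersurface. The same argument yields the bound \cite[4.2(b)]{L3} as a by-product (\S5).

Our proof of (A) rests on the determinant of $1-\Ad(y)$ on $\Lie G/\Lie H$ and the \'etale slices that it defines (\S2). It dispenses with pinnings, quasi-semisimple unipotent elements, the reduction to semisimple groups, and the closedness of the set of isolated elements. The finiteness of the number of unipotent classes is quoted, as in \cite{L3}, but is now used only to count the strata. There it cannot be avoided, since distinct unipotent classes lie in distinct strata.

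Several ideas are borrowed. The closest precedent for \S4 is the work of Mirkovi\'c \cite[\S7]{M}, who studies induced $D$-modules on a Lie algebra as limits, by means of nearby cycles. Obtaining perversity from a degeneration is familiar from \cite{G} and from the fusion product \cite{MV}. Lemma 4.2 is a form of \cite[IV.2.8]{R}, which is extended in \cite{HS}; we include a proof. \'Etale slices were applied to Jordan classes in \cite{ACE} and, for graded complex Lie algebras, in \cite{CES}, where they give smoothness and the closure property. The Jacobian computations in \S2 go back to Harish-Chandra. From \cite{L3} we keep the definitions and some elementary steps, all reproved here: 1.3, 1.4(a), the averaging in 1.6, the construction in 3.2, the first step of 3.6, and the description of $\bar Y$ in 3.7.

\section*{Contents}

1. Conventions and quoted results.

2. \'Etale slices.

3. The strata.

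4. The direct image.

5. A bound on the fibres.

\section*{1. Conventions and quoted results}

\no{1.1} We work over an algebraically closed field $\kk$. Subvarieties and subgroups carry the reduced structure. Throughout, $G$ is a closed subgroup of $GL_N(\kk)$ whose identity component $G^0$ is reductive, and $\fg=\Lie G$. We write $\cz_H$ for the centre of a group $H$, $Z_H(\cdot)$ and $N_H(\cdot)$ for centralizers and normalizers, and $g=g_sg_u$ for the Jordan decomposition. For $R\subset G$, the union of the $G^0$-conjugates of $R$ is denoted by $G^0\cdot R$.

If $R$ is locally closed and stable under conjugation by a closed subgroup $H$ of $G^0$, we put
$$G^0\times^HR=\{(g,xH)\in G\times G^0/H;\ x^{-1}gx\in R\}.$$
The map $G^0\times R\to G^0\times^HR$, $(x,y)\mapsto(xyx^{-1},xH)$, is a principal $H$-bundle.

\no{1.2} Besides the basic structure theory of connected reductive groups, we use four facts about algebraic groups.

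(a) \emph{If a semisimple $s\in G$ normalizes a closed connected subgroup $H$, then $\Lie Z_H(s)$ is the fixed space of $\Ad(s)$ on $\Lie H$} \cite[9.1]{B}.

(b) \emph{A semisimple $s\in G$ normalizes some Borel subgroup of $G^0$ together with a maximal torus of it, and $Z_G(s)^0$ is reductive} \cite[7.5, 9.4]{St}.

(c) \emph{The unipotent elements of $G$ form finitely many $G^0$-conjugacy classes} \cite{L1}, \cite[I.4.1]{Sp}.

(d) \emph{The orbits of a unipotent group on an affine variety are closed} \cite[4.10]{B}.

\no{1.3} Let $g\in G$ normalize a torus $T$ and act on it by an automorphism $\sigma$ of finite order $m$. Then

(a) \emph{each element of $Tg$ is $T$-conjugate to an element of $Z_T(g)^0g$.}

\noindent The product $t\sigma(t)\cdots\sigma^{m-1}(t)$ lies in $Z_T(g)^0$ and is congruent to $t^m$ modulo the subgroup $\{t_1\sigma(t_1)^{-1};\ t_1\in T\}$. Every element of $T$ is an $m$-th power, so it has the form $t_0t_1\sigma(t_1)^{-1}$ with $t_0\in Z_T(g)^0$. Its product with $g$ is $t_1(t_0g)t_1^{-1}$.

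\no{1.4} We recall the definitions of \cite[2.1, 2.2, 3.1]{L3}. For $g\in G$ put
$$T(g)=(\cz_{Z_G(g_s)^0}\cap Z_G(g))^0=(\cz_{Z_G(g_s)^0}\cap Z_G(g_u))^0.$$
By 1.2(b) this is a torus. Define an equivalence relation by letting $g\sim g'$ mean that $T(g)=T(g')$ and $g'\in T(g)g$. A \emph{stratum} is a set $G^0\cdot R$, where $R$ is an equivalence class. The strata partition $G$.

(a) \emph{If $g\sim g'$ then $Z_G(g)^0=Z_G(g')^0$. Hence the connected centralizers of the points of a stratum are all $G^0$-conjugate, and the $G^0$-classes in it all have the same dimension.}

\noindent Indeed $Z_G(g)^0$ lies in $Z_G(g_s)^0$, so it commutes with $T(g)$ and therefore with $g'$. The other inclusion follows by symmetry.

For a component $D$ of $G$, the torus $T_D=(\cz_{G^0}\cap Z_G(g))^0$ is the same for all $g\in D$, and $T_D\subset T(g)$. For $z\in T_D$ we have $(zg)_s=zg_s$, whence $T(zg)=T(g)$. An element $g\in D$ is \emph{isolated} if $T(g)$ is central in $G^0$, that is, if $T(g)=T_D$. Its equivalence class is then $T_Dg$. Hence

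(b) \emph{the stratum of an isolated $g\in D$ is $T_DC$, where $C$ is the $G^0$-class of $g$. It is one orbit of $T_D\times G^0$, and all its elements are isolated.}

\noindent Such a stratum is called isolated. By 1.3 it is also stable under multiplication by $\cz_{G^0}^0$.

\no{1.5} If $L$ is a Levi subgroup of a parabolic subgroup of $G^0$, then $N_GL$ has identity component $L$, so 1.4 applies to $N_GL$. We write $T_L(g)$ for the torus $T(g)$ formed in $N_GL$. For a component $\delta$ of $N_GL$ we have the torus $T_\delta=(\cz_L\cap Z_G(g))^0$, $g\in\delta$.

Let $\bA$ consist of the pairs $(L,S)$ with $L$ as above and $S$ an isolated stratum of $N_GL$ which normalizes some parabolic subgroup of $G^0$ having $L$ as a Levi subgroup. For such a pair, $\delta$ denotes the component of $N_GL$ containing $S$, and we put
$$S^*=\{g\in S;\ Z_G(g_s)^0\subset L\},\qquad Y_{L,S}=G^0\cdot S^*.$$
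By 1.4(b), $S$ is smooth, irreducible and locally closed.

\no{1.6} Let $P$ be a parabolic subgroup of $G^0$ with Levi subgroup $L$ and unipotent radical $U$. Let $\delta$ be a component of $N_GL$ which normalizes $P$.

(a) \emph{There is a cocharacter $\lambda:\kk^*\to T_\delta$ whose weights are positive on $\Lie U$ and negative on $\fg/\Lie P$.}

\noindent The cocharacters of $\cz_L^0$ with weights of these signs form a non-empty set, closed under addition. This set is stable under $\delta$, which acts on $\cz_L^0$ by an automorphism of finite order. Take for $\lambda$ the sum of an orbit.

It follows that $\lambda(t)u\lambda(t)^{-1}\to1$ as $t\to0$ for $u\in U$, and that

(b) $Z_{G^0}(\lambda(\kk^*))=Z_{G^0}(T_\delta)=L$.

\section*{2. \'Etale slices}

\stmt{Lemma 2.1}{Let $H$ be a closed connected subgroup of $G^0$ and let $\delta$ be a coset of $H$ in $N_GH$. For $y\in\delta$ put $\Delta(y)=\det(1-\Ad(y),\fg/\Lie H)$, and let $\delta^*=\{y\in\delta;\ \Delta(y)\ne0\}$.

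{\rm(a)} We have $\delta^*=\{y\in\delta;\ Z_G(y_s)^0\subset H\}$.

{\rm(b)} The projection $\psi:G^0\times^H\delta^*\to G$ is \'etale.

{\rm(c)} If $Y\subset G$ is stable under $G^0$-conjugation, then $Y\cap\delta^*$ is dense in $\bar Y\cap\delta^*$.}

The element $y_s$ normalizes $H$ and has the same eigenvalues on $\fg/\Lie H$ as $y$. As it is semisimple, $\Delta(y)\ne0$ means that its fixed space in $\fg$ lies in $\Lie H$. By 1.2(a) this means that $\dim Z_G(y_s)=\dim Z_H(y_s)$, which gives (a).

Consider $a:G^0\times\delta^*\to G$, $(x,y)\mapsto xyx^{-1}$. After right translation, its differential at $(1,y)$ is
$$\fg\oplus\Lie H\to\fg,\qquad(\xi,\eta)\mapsto(1-\Ad(y))\xi+\eta.$$
This is onto, so by equivariance $a$ is smooth. Hence $\psi$ is smooth, and it has relative dimension $0$; this is (b). Since $a$ is open, $a^{-1}(Y)=G^0\times(Y\cap\delta^*)$ is dense in $a^{-1}(\bar Y)=G^0\times(\bar Y\cap\delta^*)$, and (c) follows.

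\no{2.2} For the rest of this section let $P,L,U,\delta,\lambda$ be as in 1.6, and take $H=L$. Let $c\in\delta$. Since $c$ commutes with $T_\delta$, they can be put in triangular form simultaneously on $\fg/\Lie L$. Thus
$$\Delta(zc)=\prod_i(1-a_i\alpha_i(z))\qquad(z\in T_\delta),$$
where $a_i\in\kk^*$ and the characters $\alpha_i$ are non-trivial on $\lambda(\kk^*)$. Therefore

(a) \emph{for $n\ge1$, the set $\{z\in T_\delta;\ \Delta(z^nc)=0\}$ is a finite union of cosets of subtori of codimension one.}

\noindent If $(L,S)\in\bA$, then $S^*=S\cap\delta^*$ by 2.1(a), and this set is non-empty by (a). So

(b) \emph{$S^*$ is open and dense in $S$.}

\stmt{Lemma 2.3}{For any locally closed $L$-stable $R\subset\delta^*$, the map $(g,xL)\mapsto(g,xP)$ is an isomorphism $G^0\times^LR\to G^0\times^PRU$.}

As $P=U\rtimes L$, it suffices to see that $b:U\times\delta^*\to\delta^*U$, $(u,y)\mapsto uyu^{-1}$, is an isomorphism. Note that $b(u,y)\in yU$, and that $\delta^*U\cong\delta^*\times U$ is open in a coset of $P$. The differential $\Lie U\oplus\Lie L\to\Lie P$ at $(1,y)$ is given by the formula in 2.1. It is bijective because $\Lie U$ embeds in $\fg/\Lie L$. So $b$ is \'etale.

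In particular $Z_U(y)$ is finite. The connected group $\lambda(\kk^*)$ normalizes it and hence centralizes it, so $Z_U(y)\subset U\cap L=\{1\}$. The $U$-class of $y$ thus has dimension $\dim U$. It is closed in $yU$ by 1.2(d), so it equals $yU$. Hence $b$ is bijective, and a bijective \'etale map is an isomorphism.

\section*{3. The strata}

\no{3.1} Let $(L,S)\in\bA$. If $g\in\delta^*$ then $Z_G(g_s)^0=Z_L(g_s)^0$, so

(a) \emph{$T(g)=T_L(g)\supset T_\delta$ for $g\in\delta^*$.}

\noindent If $g\in S$ and $T(g)=T_\delta$, then $Z_G(g_s)^0$ centralizes $T_\delta$ and lies in $L$ by 1.6(b). Since $T_L(g)=T_\delta$ on $S$, we obtain

(b) $S^*=\{g\in S;\ T(g)=T_\delta\}$.

\stmt{Lemma 3.2}{Each $g\in G$ lies in $S^*$ for exactly one pair $(L,S)\in\bA$.}

By 3.1(b) and 1.6(b), the only candidate is $L=Z_{G^0}(T(g))$, with $S$ the stratum of $g$ in $N_GL$. A sufficiently general cocharacter of $T(g)$ has centralizer $L$ in $G^0$ and defines a parabolic subgroup $P$ with Levi subgroup $L$. As $g$ commutes with this cocharacter, the coset $Lg$ normalizes $L$ and $P$. The group $Z_G(g_s)^0$ centralizes $T(g)$, so it lies in $L$. Hence $T_L(g)=T(g)$, which is central in $L$. Thus $S$ is isolated, $(L,S)\in\bA$, and $g\in S^*$.

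\stmt{Proposition 3.3}{The map $(L,S)\mapsto Y_{L,S}$ induces a bijection from the set of $G^0$-orbits on $\bA$ to the set of strata of $G$.}

Let $g\in S^*$. By 3.1(b), its equivalence class in $G$ is $T_\delta g\cap S^*$. By 1.4(b), the $L$-conjugates of this set cover $S^*$. So the stratum of $g$ is $Y_{L,S}$. The existence assertion in 3.2 now gives surjectivity, and the uniqueness assertion gives injectivity.

\stmt{Proposition 3.4}{Let $(L,S)\in\bA$, $Y=Y_{L,S}$ and $\tilde Y=G^0\times^LS^*$. Then $Y$ is locally closed, smooth and irreducible, of dimension $\dim G^0/L+\dim S$. The projection $\pi:\tilde Y\to Y$ is a principal bundle for the finite group $\cw_S=\{w\in N_{G^0}L;\ wSw^{-1}=S\}/L$, acting by $(g,xL)\mapsto(g,xw^{-1}L)$.}

Let $g\in Y\cap\delta^*$, say $g\in wS^*w^{-1}$ with $w\in G^0$. By 3.1 we have $T_\delta\subset T(g)=wT_\delta w^{-1}$. Hence $w$ normalizes $T_\delta$, and so it normalizes $L$. Thus $Y\cap\delta^*$ lies in the union $R$ of those $N_{G^0}L$-conjugates of $S$ which are contained in $\delta$.

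These conjugates are finitely many orbits of $T_\delta\times L$, all of one dimension. None of them meets the closure of another, so $S$ is open in $\bar R$. By 2.1(c) we have $\bar Y\cap\delta^*\subset\bar R$, so $S^*$ is open in $\bar Y\cap\delta^*$.

Consequently $\tilde Y$ is open in $\psi^{-1}(\bar Y)=G^0\times^L(\bar Y\cap\delta^*)$. The latter is \'etale over $\bar Y$ by 2.1(b); the scheme-theoretic inverse image is reduced because $\psi$ is \'etale. So $Y$ is the image of an \'etale map from the smooth irreducible variety $\tilde Y$ to $\bar Y$. This gives the assertions about $Y$.

If $(g,xL)$ and $(g,x'L)$ lie in $\tilde Y$, then $x^{-1}x'$ fixes the pair $(L,S)$, by the uniqueness in 3.2. So $\cw_S$ is simply transitive on each fibre of $\pi$. The \'etale map $\cw_S\times\tilde Y\to\tilde Y\times_Y\tilde Y$ is therefore bijective, hence an isomorphism, and $\pi$ is a principal bundle.

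\stmt{Proposition 3.5}{If $Y$ is a stratum, then every stratum that meets $\bar Y$ is contained in $\bar Y$.}

It suffices to prove that $T(g)g\subset\bar Y$ for $g\in\bar Y$. Suppose first that $g\in Y$, and take $(L,S)$ with $g\in S^*$. Then $S^*\subset Y$, and $T(g)g\subset S\subset\bar Y$ by 3.1(b) and 2.2(b).

In general, apply 2.1 to $H=Z_G(g_s)^0$ and its coset $\epsilon=Hg$. We have $g\in\epsilon^*$. Let $y\in\epsilon^*$. The torus $T(g)$ commutes with $H$ and with $g$, hence with $y$, so it lies in $Z_G(y_s)^0$. It is central there, since $Z_G(y_s)^0\subset H$. Thus $T(g)\subset T(y)$.

By the first case it follows that $t(Y\cap\epsilon^*)\subset\bar Y$ for $t\in T(g)$. By 2.1(c), $g$ is in the closure of $Y\cap\epsilon^*$. Hence $tg\in\bar Y$, as wanted.

\stmt{Proposition 3.6}{There are only finitely many strata.}

Let $s$ be semisimple. Choose a Borel subgroup $B$ of $G^0$ and a maximal torus $T\subset B$, both normalized by $s$. By 1.2(b), any semisimple element of $G^0s$ has a $G^0$-conjugate normalizing $B$ and $T$, that is, lying in $Ts$. By 1.3 it has a conjugate in $Z_T(s)^0s$. This last set consists of commuting semisimple matrices, so it is diagonal in some basis of $\kk^N$. The centralizer in $GL_N(\kk)$ of a diagonal matrix depends only on which of its entries are equal. Since $G$ has finitely many components, the groups $Z_G(g_s)$, $g\in G$, therefore fall into finitely many $G^0$-conjugacy classes.

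Fix one such group $M$ and consider the $g$ with $Z_G(g_s)=M$. For these we have $g_s\in\cz_M$, $g_u\in M$ and
$$T(g)=(\cz_{M^0}\cap Z_G(g_u))^0\supset\cz_M^0.$$
So two of them are equivalent if their unipotent parts are equal and their semisimple parts lie in the same component of $\cz_M$. Conjugation by $M^0$ does not move $g_s$. Hence the stratum of $g$ is determined by a component of $\cz_M$ and a unipotent $M^0$-class in $M$. By 1.2(b) and 1.2(c), the latter applied to $M$, there are finitely many possibilities.

\stmt{Proposition 3.7}{In the setting of {\rm3.4}, let $P=LU$ be a parabolic subgroup of $G^0$ with Levi subgroup $L$, normalized by $S$. Let $X=G^0\times^P\bar SU$ and let $\phi:X\to G$ be the projection. Then $\phi$ is proper, its image $G^0\cdot(\bar SU)$ is $\bar Y$, and $(g,xL)\mapsto(g,xP)$ is an isomorphism $\tilde Y\to\phi^{-1}(Y)$.}

The variety $X$ is irreducible, and it is closed in $G\times G^0/P$, so $\phi$ is proper. By 2.2(b) and 2.3, the given map identifies $\tilde Y$ with the dense open subset $G^0\times^PS^*U$ of $X$. Hence $\phi(X)=\bar Y$. Since $\tilde Y$ is finite over $Y$ by 3.4, it is closed in $\phi^{-1}(Y)$. Being also dense there, it is all of $\phi^{-1}(Y)$.

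\section*{4. The direct image}

\no{4.1} Let $l$ be a prime different from the characteristic of $\kk$. Complexes are objects of the bounded constructible derived category of $\Ql$-sheaves, and Tate twists are omitted. We normalize $IC(V,\ce)$ to be perverse. The normalization of \cite{L3} differs by a shift by $\dim V$; this does not affect 4.7, since $\dim X=\dim Y$. By an \emph{IC complex} on an irreducible variety $V$ we mean a complex $IC(V,\ce)$, where $\ce$ is any local system on a smooth dense open subset.

Let $j:V_1\to V$ be an open embedding, with closed complement $i:V_0\to V$. We use the following standard facts from \cite{BBD}.

(a) \emph{A complex $F$ is the intermediate extension of $j^*F$ if and only if $j^*F$ is perverse, $i^*F\in\pD^{\le-1}$ and $i^!F\in\pD^{\ge1}$. Intermediate extension is transitive} \cite[1.4.24, 2.1.7]{BBD}. So an IC complex is canonically the intermediate extension of its restriction to any dense open set, and its direct summands are IC complexes.

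(b) \emph{If $j$ is an affine morphism, then $j_*$ preserves $\pD^{\le0}$.} This is Artin's theorem \cite[4.1.1]{BBD}.

(c) \emph{If $q$ is smooth of relative dimension $e$, then $q^*[e]=q^![-e]$ is $t$-exact} \cite[4.2.4]{BBD}. So the conditions in (a) can be checked after applying $q^*[e]$, provided $q$ is also surjective.

(d) \emph{Direct image by a finite map is $t$-exact} \cite[4.1.3]{BBD}.

Let $f:V\to V'$ be a finite surjective map of irreducible varieties. Over a dense open subset of $V'$, it is the composite of a universal homeomorphism and a finite \'etale covering. There $f_*$ preserves local systems, and the trace makes a local system $\ce'$ a direct summand of $f_*f^*\ce'$. From (a), (d) and base change we get:

(e) \emph{$f_*$ takes IC complexes to IC complexes, and $IC(V',\ce')$ is a direct summand of $f_*IC(V,f^*\ce')$.}

\stmt{Lemma 4.2}{Let $i,j$ be as in {\rm4.1}, with $j$ affine. Let $F$ be a complex on $V$ such that $i^!F\cong i^*F[-2]$.

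{\rm(a)} If $j^*F\in\pD^{\le0}$, then $i^*F\in\pD^{\le-1}$.

{\rm(b)} If $j^*F$ is perverse, then $F$ is its intermediate extension.}

For (a) we may suppose $i^*F\ne0$. Let $m$ be the largest integer with $\pH^m(i^*F)\ne0$. The triangle $i^!F\to i^*F\to i^*j_*j^*F$ gives an exact sequence
$$\pH^{m+1}(i^*j_*j^*F)\to\pH^{m+2}(i^!F)\to\pH^{m+2}(i^*F)=0.$$
The middle term is isomorphic to $\pH^m(i^*F)$, so the first term is not zero. But $j_*$ and $i^*$ preserve $\pD^{\le0}$. Hence $m+1\le0$.

The Verdier dual of $F$ satisfies the same hypotheses as $F$ in (b). Applying (a) to both, we obtain the conditions of 4.1(a).

\no{4.3} We keep the notation of 3.4 and 3.7 and write $T=T_\delta$. Let $\ce$ be a local system on $S$ which, for some $n\ge1$, is equivariant for the action
$$(z,x):y\mapsto xz^nyx^{-1}$$
of $T\times L$. This covers the local systems of \cite[5.2, 5.6]{L3}, which are equivariant for the larger group $\cz_L^0\times L$ acting by the same formula.

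The inverse image of $\ce$ under $G^0\times SU\to S$, $(x,yu)\mapsto y$, is $P$-equivariant. It descends to a local system $\bar\ce$ on the smooth dense open subset $X^0=G^0\times^PSU$ of $X$. In the same way, the inverse image of $\ce$ on $G^0\times S^*$ descends to a local system $\tilde\ce$ on $\tilde Y$. Putting $u=1$ shows that $\tilde\ce$ is the restriction of $\bar\ce$ under the embedding of 3.7.

\no{4.4} Fix $c\in S$ and let $C$ be its $L$-conjugacy class, so that $S=TC$. For a smooth irreducible locally closed subvariety $B$ of $T$ put
$$\cx_B=\{(g,xP,z)\in G\times G^0/P\times B;\ x^{-1}gx\in z^n\bar CU\},$$
and define $\cx_B^0$ likewise with $C$ in place of $\bar C$. There is a diagram
$$\cx_B\xleftarrow{\ q\ }G^0\times B\times\bar C\times U\xrightarrow{\ \rho_B\ }\bar C,\qquad q(x,z,y,u)=(xz^nyux^{-1},xP,z),$$
in which $q$ is a principal $P$-bundle and $\rho_B$ is the projection. So $\cx_B$ is irreducible, and $\cx_B^0$ is smooth, open and dense in it.

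Forgetting $z$ gives a map $r:\cx_T\to X$ with $r(\cx_T^0)=X^0$. Let $\ce_B$ be the inverse image of $\bar\ce$ on $\cx_B^0$ and let $K_B=IC(\cx_B,\ce_B)$. We claim:

(a) \emph{if $B'$ is a smooth irreducible closed hypersurface in $B$ and $i:\cx_{B'}\to\cx_B$ is the inclusion, then $i^!K_B\cong i^*K_B[-2]$.}

\noindent The local system $q^*\ce_B$ is the inverse image of $\ce$ under $(x,z,y,u)\mapsto z^ny$. By $T$-equivariance it is isomorphic to the inverse image of $\ce|_C$ under $\rho_B$. By 4.1(c),
$$q^*K_B[\dim P]\cong\rho_B^*IC(\bar C,\ce|_C)[e],$$
where $e$ is the relative dimension of $\rho_B$. Now $\rho_B$ and its restriction $\rho_{B'}$ are both smooth, of relative dimensions $e$ and $e-1$. Hence $q^*[\dim P]$ takes each of $i^*K_B[-1]$ and $i^!K_B[1]$ to $\rho_{B'}^*IC(\bar C,\ce|_C)[e-1]$.

By 4.1(c) again, these two complexes are the intermediate extensions of their restrictions to $\cx_{B'}^0$. Both restrictions are $\ce_{B'}[\dim\cx_{B'}]$, because $\ce_B$ is a local system and $\cx_{B'}^0$ is a smooth hypersurface in the smooth variety $\cx_B^0$. So both complexes are isomorphic to $K_{B'}$, and (a) follows.

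\medskip
Let $\Phi:\cx_T\to G\times T$ be the proper map $(g,xP,z)\mapsto(g,z)$. Its image $W$ is closed and irreducible. Let $p:W\to G$ be the projection. Then $\phi r=p\Phi$.

\stmt{Lemma 4.5}{The maps $r$ and $p$ are finite, with images $X$ and $\bar Y$.}

Let $\chi:GL_N(\kk)\to\kk^{N-1}\times\kk^*$ be given by the coefficients of the characteristic polynomial. For $z\in T$, $y\in\bar C$ and $u\in U$ we have
$$\chi(z^nyu)=\chi(z^ny)=\chi(z^nc)=\chi(z^nc_s).$$
For the first equality, conjugate by $\lambda(t)$ and let $t\to0$. The second holds for $y\in C$, hence for $y\in\bar C$. The third holds because $z^nc_s=(z^nc)_s$.

The map $\nu:z\mapsto\chi(z^nc_s)$ on $T$ is finite. Indeed, in a basis which diagonalizes $T$ and $c_s$, it is the composite of $z\mapsto z^n$, a closed embedding in $(\kk^*)^N$, and the quotient by the symmetric group.

As $W$ is closed in the fibre product $\{(g,z)\in G\times T;\ \chi(g)=\nu(z)\}$, the map $p$ is finite. As $\cx_T$ is closed in $X\times_GW$, the map $r$ is finite. Its image is closed and contains $X^0$, so it is $X$. Finally $p(W)=\phi(X)=\bar Y$.

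\stmt{Lemma 4.6}{The complex $F=\Phi_!K_T$ is an IC complex on $W$.}

For $B\subset T$ put $W_B=W\cap(G\times B)$. Let $B_0=\{z\in T;\ \Delta(z^nc)\ne0\}$. By 2.2(a), $T-B_0$ is a union of distinct smooth irreducible hypersurfaces $D_1,\dots,D_h$.

Let $z\in B_0$. The function $\Delta$ is constant on the $L$-class $z^nC$, so $z^n\bar C\subset\delta^*$. The fibre of $\Phi$ over $(g,z)$ therefore embeds in the fibre over $g$ of $G^0\times^P\delta^*U\to G$, which is finite by 2.3 and 2.1(b). So the proper map $\cx_{B_0}\to W_{B_0}$ is finite, and $F$ restricts to an IC complex on $W_{B_0}$ by 4.1(e).

Put $B_k=T-(D_{k+1}\cup\dots\cup D_h)$, so that $B_0\subset B_1\subset\dots\subset B_h=T$. For $k\ge1$, the set $B'=B_k-B_{k-1}=D_k\cap B_k$ is a smooth irreducible hypersurface in $B_k$. It is locally given by one equation, so the inclusion $W_{B_{k-1}}\to W_{B_k}$ is affine.

Direct image by the proper map $\Phi$ commutes with both $*$-restriction and $!$-restriction to the part over $B'$. By 4.4(a), the restriction of $F$ to $W_{B_k}$ thus satisfies the hypothesis of 4.2, with $V_0=W_{B'}$. Hence, if $F$ is an IC complex on $W_{B_{k-1}}$, it is one on $W_{B_k}$, by 4.2(b) and 4.1(a). Induction on $k$ finishes the proof.

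\stmt{Theorem 4.7}{There is a canonical isomorphism
$$\phi_!IC(X,\bar\ce)\cong IC(\bar Y,\pi_!\tilde\ce).$$}

By 4.5 and 4.1(e), $IC(X,\bar\ce)$ is a direct summand of $r_*K_T$. So $\phi_!IC(X,\bar\ce)$ is a direct summand of $\phi_!r_*K_T=p_*F$. This is an IC complex on $\bar Y$, by 4.5, 4.6 and 4.1(e). Hence $\phi_!IC(X,\bar\ce)$ is itself an IC complex, and it is canonically the intermediate extension of its restriction to $Y$. By 3.7, 4.3 and base change, that restriction is $\pi_!\tilde\ce[\dim Y]$. Here $Y$ is smooth and $\pi_!\tilde\ce$ is a local system, by 3.4. The theorem follows.

\section*{5. A bound on the fibres}

\no{5.1} The proofs of (A) and (B) are now complete. We add that the inequality \cite[4.2(b)]{L3} also comes out of 4.2. Let $P,L,U,\delta,\lambda$ be as in 1.6 and let $C$ be the $L$-class of any $c\in\delta$. Let $\mu:G^0\times^PCU\to G$ be the projection; its source has dimension $d=2\dim U+\dim C$.

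(a) \emph{If $\mu^{-1}(g)$ is non-empty of dimension $e$, then the $G^0$-class of $g$ has dimension at most $d-2e$.}

\noindent Let $B\subset\kk^*$ consist of $1$ and of the $t$ with $\Delta(\lambda(t)c)\ne0$. By the product formula in 2.2, its complement is finite. Define $\cx_B$, $\cx_B^0$ and $\Phi:\cx_B\to G\times B$ as in 4.4, with $\lambda(t)$ in place of $z^n$. Let $K\in\pD^{\le0}$ be the extension by zero of $\Ql[d+1]$ from $\cx_B^0$, and let $i$ denote inclusion of the part over $t=1$.

Since $q^*K$ is an inverse image under $\rho_B$, the computation in 4.4 shows that $i^!K$ and $i^*K[-2]$ vanish outside $\cx_{\{1\}}^0$ and agree on it. So they are isomorphic. As in 4.6, $\Phi$ is proper, and it is finite over $B-\{1\}$. Lemma 4.2(a) applies to $\Phi_!K$ and gives $\mu_!\Ql[d]\in\pD^{\le0}$. So the support of $\mathcal H^{2e}(\mu_!\Ql)$ has dimension at most $d-2e$. This support contains the $G^0$-class of $g$, because $H_c^{2e}(\mu^{-1}(g),\Ql)\ne0$. This gives (a).

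\end{document}
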